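\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{SDP}[theorem]{SDP}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\phiv}{\phi^{\sf V}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sm}{\setminus}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Clean}{{\sf Clean}}
\newcommand{\Grow}{{\sf Grow}}
\newcommand{\kparte}{$k$-Part-{\sf edge}}
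\newcommand{\kpartv}{$k$-Part-{\sf vertex}}
\newcommand{\params}{$(n,k,\eps,\lambda,d,r)$}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Cuts in Planted Models for\\ $k$-way Edge and Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The balanced $k$-way edge (resp.\ vertex) expansion problem asks for a partition of an
$n$-vertex graph into $k$ equal parts that minimizes the largest edge (resp.\ vertex)
expansion of a part. Louis and Venkat studied instances with $k$ planted parts, each spanned
by a graph of spectral gap $\lambda$ and degree ratio $r$, and each having a boundary governed
by a parameter $\eps$. For $\eps\le\lambda/(800kr^3)$, they found $k$ disjoint sets of size
$\Omega(n/k)$ and expansion $O(k)\cdot\opt$.

We show that in these models the best cut near each planted part can be computed
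\emph{exactly} in polynomial time. For edge expansion, this gives $k$ disjoint sets of size
$(1\pm\delta)n/k$ and expansion at most $\opt/(1-\delta)$, where $\delta=2\eps r/\lambda$,
whenever $\eps\le\lambda/(200r)$. Neither the hypothesis nor the ratio involves $k$. For vertex
expansion we obtain the same guarantee with $\delta=2\eps kr/\lambda$ whenever
$\eps\le\lambda/(200kr)$, and a ratio of $O(\min\{k,r/\lambda\})$ up to $\eps=\lambda/(200r)$.
When the sets must cover the graph, we improve the ratio from $O(k^2)$ to $(k-1)/(1-\delta)$.
Under the Small-Set Expansion Hypothesis, no ratio below $k/2$ is possible for this task in the
edge model.
\end{abstract}

\section{Introduction}\label{sec:intro}

Expansion parameters measure how cheaply a graph can be broken into pieces, and approximating
them is among the most studied problems in the theory of algorithms. Let $G=(V,E)$ have $n$
vertices. The \emph{edge expansion} and the \emph{vertex expansion} of a set
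$\emptyset\ne S\subsetneq V$ are
\[
\phi(S)=\frac{n\,|E(S,V\sm S)|}{|S|\,|V\sm S|}
\qquad\text{and}\qquad
\phiv(S)=\frac{n\,|N(S)\cup N(V\sm S)|}{|S|\,|V\sm S|}\,.
\]
Here $E(S,V\sm S)$ consists of the edges leaving $S$, and $N(S)$ consists of the vertices outside
$S$ with a neighbor in $S$. We call $E(S,V\sm S)$ the \emph{edge boundary} of $S$, and
$N(S)\cup N(V\sm S)$ its \emph{vertex boundary}.

\paragraph*{Graph $k$-partitioning.}
Let $\Phi$ stand for $\phi$ or $\phiv$, and let $k\ge2$ divide $n$. A $k$-partition is
\emph{balanced} if all its parts have size $n/k$. Our benchmark is the balanced $k$-way expansion
\[
\opt=\min_{\{P_1,\dots,P_k\}\text{ balanced}}\ \max_{t\in[k]}\Phi(P_t)\,.
\]
The known worst-case approximation ratios for this quantity grow with $n$. Louis and Venkat
\cite{LV19} proposed two models of graphs with $k$ well-connected communities, and gave
bi-criteria algorithms for them with ratio $O(k)$, provided that the communities are separated
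by a margin proportional to $k$. This leaves open whether either factor of $k$ is needed, and
whether anything must be lost in the size of the boundary at all. We address both questions.

\subsection{The $k$-way planted models}\label{sec:model}

Both models are from \cite{LV19}. Throughout, $\lambda>0$ and $d,r\ge1$. The \emph{spectral gap}
of a graph is the second smallest eigenvalue of its normalized Laplacian.

\begin{definition}[\kparte]\label{def:edge}
A graph belongs to \kparte\params\ if an adversary can build it in the following three steps.
\begin{enumerate}
\item Split $V$ into parts $S_1,\dots,S_k$ of size $n/k$. On each $S_t$, place a graph with all
degrees in $[d,rd]$ and spectral gap at least $\lambda$.
\item Insert edges between the parts, subject to $\phi(S_t)\le\eps rd$ for every $t$.
\item (Monotone adversary) Insert any further edges that have both ends in the same part.
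\end{enumerate}
\end{definition}

\begin{definition}[\kpartv]\label{def:vertex}
The class \kpartv\params\ is defined in the same way, with the second step replaced by the
following one.
\begin{enumerate}
\item[$2'$.] Choose sets $T_t\subseteq S_t$ with $|T_t|\le\eps n/k$, and insert any edges that
have both ends in $T_1\cup\dots\cup T_k$.
\end{enumerate}
\end{definition}

No step is random. A vertex may have most of its neighbors outside its own part, so the planted
partition need not be optimal, or even close to optimal in value.

\subsection{Our Results}\label{sec:results}

Our algorithms receive only $G$ and $k$, and run in time polynomial in $n$ with an exponent that
does not depend on $k$. Statements that compare $W_t$ with $S_t$ hold after renumbering the sets.

\begin{theorem}\label{thm:edge}
There is a deterministic polynomial-time algorithm with the following guarantee. Let $G$ be in
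\kparte\params\ with $\eps\le\lambda/(200r)$, and put $\delta=2\eps r/\lambda\le1/100$. The
algorithm returns disjoint sets $W_1,\dots,W_k$ such that for every $t\in[k]$:
\begin{enumerate}
\item $|W_t\sd S_t|\le\delta n/k$;
\item $W_t$ has the smallest edge boundary among all sets $W$ with $|W\sd S_t|\le n/(2k)$;
\item $\phi(W_t)\le\opt/(1-\delta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:vertex}
There is a deterministic polynomial-time algorithm with the following guarantee. Let $G$ be in
\kpartv\params\ with $\eps\le\lambda/(200r)$, and put
$\delta=2(1-1/k)\,\opt\cdot r/\lambda$, which is at most $2\eps kr/\lambda$. The algorithm returns
disjoint sets $W_1,\dots,W_k$ such that for every $t\in[k]$:
\begin{enumerate}
\item[(a)] If $\delta\le1/100$, and in particular if $\eps\le\lambda/(200kr)$, then the three
conclusions of Theorem~\ref{thm:edge} hold for the vertex boundary and $\phiv$.
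\item[(b)] If $\delta>1/100$, then $|W_t\sd S_t|\le n/(7k)$ and
\[
\phiv(W_t)\ \le\ \frac{500\,r}{\lambda}\min\{\eps k,1\}\cdot\opt
\ \le\ \min\Big\{\frac{5k}{2},\frac{500\,r}{\lambda}\Big\}\cdot\opt\,.
\]
\end{enumerate}
\end{theorem}

The main theorems of \cite{LV19} assume $\eps\le\lambda/(800kr^3)$, and give sets of size
$\Omega(n/k)$ and expansion $O(k)\cdot\opt$. Every instance that they cover falls under
Theorem~\ref{thm:edge} or Theorem~\ref{thm:vertex}(a) with $\delta\le1/400$, so our ratio on it is
below $1.003$. The remaining factor $1/(1-\delta)$ comes only from the sizes of the sets: no $W_t$
has a larger boundary than the worst part of an optimal balanced partition.

Up to the constant, the hypothesis of Theorem~\ref{thm:edge} is necessary for finding sets close
to the $S_t$. Indeed, the disjoint union of one clique of size $2n/k$ and $k-2$ cliques of size
$n/k$ is an instance with $r=1$ and $\eps=2\lambda$, and any half of the large clique could be $S_1$.

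For partitions of the whole vertex set, the ratio in \cite{LV19} is $O(k^2)$. We improve it as follows.

\begin{corollary}\label{cor:partition}
In the setting of Theorem~\ref{thm:edge} or Theorem~\ref{thm:vertex}(a), the following can be
computed in polynomial time.
\begin{enumerate}
\item A $k$-partition with $|P_t|\ge(1-\delta)n/k$ and $\Phi(P_t)\le\frac{k-1}{1-\delta}\opt$ for all $t$.
\item For \kparte, by a randomized algorithm, a $k$-partition with $|P_t|\ge(1-\delta)n/k$ and
$\phi(P_t)\le O(\sqrt{\log n\log k})\,\opt$ for all $t$.
\item For $k=2$, a set with exactly the smallest edge (resp.\ vertex) boundary among all sets of
size between $n/4$ and $3n/4$.
\end{enumerate}
\end{corollary}

Our last result explains two features of these guarantees in the edge model. The loss that is
linear in $k$ in the first item of the corollary is the right one up to a factor of two, among
ratios independent of $n$. Also, some slack in the sizes of the sets is unavoidable.

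\begin{theorem}\label{thm:hard}
Assume the Small-Set Expansion Hypothesis \cite{RS10}. There is an absolute constant
$\lambda_0>0$ such that, for all fixed $k\ge2$ and $\eps>0$, both of the following tasks are
NP-hard on \kparte$(n,k,\eps,\lambda_0,1,4)$.
\begin{enumerate}
\item[(a)] For fixed $\rho<k/2$ and $c_1>0$, finding a $k$-partition with $|P_t|\ge c_1n/k$ and
$\phi(P_t)\le\rho\,\opt$ for all $t$.
\item[(b)] For any fixed $\rho$, finding a balanced $k$-partition with $\phi(P_t)\le\rho\,\opt$
for all $t$.
\end{enumerate}
\end{theorem}

We prove no hardness result for \kpartv. In particular, we do not determine whether the ratio in
Theorem~\ref{thm:vertex}(b) can be replaced by an absolute constant.

\subsection{Proof Overview}

The SDP of \cite{LV19} sums the costs of all $k$ parts, and the analysis allows the whole sum to
fall on one part. This accounts for both factors of $k$. We use only SDPs that describe a single set.

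We first locate the parts one at a time (Proposition~\ref{prop:locate}). In a relaxation of ``a set
of size $n/k$ with small boundary'', the expansion inside the parts forces some row of the
solution to be close to a multiple of the indicator of a part. Linear constraints on every row
prevent us from finding the same part twice. A minimum-cut step then makes the sets disjoint and
brings their boundaries within a factor of two of the target.

The main step removes this last factor (Proposition~\ref{prop:grow}). Suppose that the current set
$A$ is not the best set near $S_t$. By submodularity, it can be improved either by only adding
vertices or by only deleting them. We write an SDP for the small set of added vertices, and
consider the level sets of the squared lengths of its vectors. Averaging shows that some level
set improves $A$. However, that level set might be huge, and might improve $A$ only by turning it
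into $V$. We show that if no \emph{small} level set improves $A$, then $\Omega(n/k)$ vectors have
squared length between $\theta_0$ and $2\theta_0$ for some $\theta_0>0$, and that the longer vectors
can be set to zero at low cost. What remains is a well-spread family of vectors with very little
energy on the edges, and this contradicts the spectral gap. The argument is invariant under scaling, so it
works however small the gain of the SDP is. Local search therefore continues until it reaches
the exact optimum.

\subsection{Related Work}\label{sec:related}

The closest work is \cite{LV19}, and we know of no later improvement of its theorems. For $k=2$,
constant-factor bi-criteria algorithms were given by Makarychev, Makarychev and Vijayaraghavan
\cite{MMV12} for edge expansion and by Louis and Venkat \cite{LV18} for vertex expansion.
Corollary~\ref{cor:partition}(3) computes an exact minimum balanced cut instead. It uses the
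expansion of both sides, whereas \cite{MMV12} needs only one side to expand.

\medskip\noindent\textbf{Well-clustered graphs.}
Peng, Sun and Zanetti \cite{PSZ17} analyzed spectral clustering under a gap assumption that is
polynomial in $k$. Sinop \cite{Sin16} recovers every cluster up to a relative error
$O(\sqrt{\phi_k/\lambda_{k+1}})$, where $\phi_k$ is the $k$-way edge expansion and $\lambda_{k+1}$
is the $(k+1)$st smallest Laplacian eigenvalue. In \kparte\ this error is
$O(\sqrt{\eps r/\lambda})$. Thus approximate \emph{recovery} in the edge model under a hypothesis
free of $k$ is due to Sinop, and our use of a matching to separate overlapping sets follows his.
Our error is linear in $\eps r/\lambda$, and our proof also covers the vertex model. Related
recovery guarantees appear in \cite{LNNT16,GKLMS21}. Recovery alone does not bound the expansion
in our models, because the monotone adversary can give the misplaced vertices very large degrees.

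\medskip\noindent\textbf{Cut improvement.}
Andersen and Lang \cite{AL08} and Orecchia and Zhu \cite{OZ14} use flows to turn a set that
overlaps a sparse cut into a sparse cut. Lemma~\ref{lem:clean}(a) is a form of their idea.
Applied to the output of \cite{Sin16}, such methods would already give a ratio independent of $k$
in the edge model. Their guarantees lose a term that depends on the error of the starting set.
Proposition~\ref{prop:grow}, which has no such loss, is the main new ingredient of this paper.
Our uncrossing arguments are the standard ones for isolating cuts \cite{DJPSY94}.

\medskip\noindent\textbf{$k$-partitioning problems.}
On general graphs, Bansal et al.\ \cite{BFK14} and Louis and Makarychev \cite{LM14} gave bi-criteria
$O(\sqrt{\log n\log k})$-approximations for min-max partitioning and for $k$-way edge expansion.
The spreading constraint in our SDPs appears in \cite{BFK14}, and rounding from a single row of
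the solution is in the spirit of \cite{AKKSTV08}. Bansal et al.\ also gave an
$O(\sqrt{\log n\log k})$-approximation for min-max multiway cut, and gave evidence against any
ratio $k^{1-\Omega(1)}$ by a reduction from balanced partitioning. Chandrasekaran and Wang
\cite{CW21} proved hardness of this kind for $\ell_p$-norm multiway cut under the Small-Set
Expansion Hypothesis, and Svitkina and Tardos \cite{ST04} found an integrality gap of $k/2$.
Theorem~\ref{thm:hard} carries the reduction of \cite{BFK14} into the planted model, starting from
a gap problem of Raghavendra, Steurer and Tulsiani \cite{RST12}.

\medskip\noindent\textbf{Exact algorithms for special instances.}
Convex relaxations are known to find optimal cuts in semi-random models \cite{FK01,LV18} and on
stable instances \cite{MMV14}. In those settings the optimum is unique. Our instances may have
exponentially many optimal cuts.

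\section{Preliminaries and Notation}

\subsection{Notation}\label{sec:notation}

We write $m=n/k$ and $\eta=\eps r/\lambda$, and we assume $\eta\le1/200$ until the end of
Section~\ref{sec:main}. The planted part containing a vertex $i$ is $S(i)$, the set of neighbors
of $i$ is $N(i)$, and $E_0$ is the set of edges placed in the first step of the model.

To treat both models at once, we define a multiset $\cH$ of hyperedges, two set functions $f$ and
$g$, and a number $h$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & \kparte & \kpartv\\ \hline
$\cH$ & $E$ & the sets $\{i\}\cup N(i)$, for $i\in V$\\
$f(W)$ & $|E(W,V\sm W)|$ & $|N(W)\cup N(V\sm W)|$\\
$g(W)$ & $|E(W,V\sm W)|$ & $|N(V\sm W)|$\\
$h$ & $\lambda d$ & $\lambda/r$
\end{tabular}
\end{center}
In both models, $f(W)$ is the number of hyperedges \emph{cut} by $W$, that is, meeting both $W$
and $V\sm W$. Moreover $g\le f$, and the definitions of the models give
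\begin{equation}\label{eq:planted}
g(S_t)\le\eta hm\qquad\text{for all }t\in[k].
\end{equation}
For a fixed set $e$, the indicators of $e\subseteq W$ and of $e\subseteq V\sm W$ are supermodular
functions of $W$. Hence $f$ is submodular. So is $g$, since in the vertex model
$g(W)=|W|-|\{e\in\cH:e\subseteq W\}|$. Using also $f(W)=f(V\sm W)$, we have
\begin{align}
f(X\cup Y)+f(X\cap Y)&\le f(X)+f(Y)\,,\label{eq:submod}\\
f(X\sm Y)+f(Y\sm X)&\le f(X)+f(Y)\,.\label{eq:posimod}
\end{align}

Let $B$ be the minimum of $\max_tf(P_t)$ over balanced $k$-partitions, and let
$\kappa=n/(m(n-m))$. Then $\opt=\kappa B$. For $0\le\delta<1$ and $P\subseteq V$,
\begin{equation}\label{eq:convert}
|P|\ge(1-\delta)m\ \text{ and }\ |V\sm P|\ge(1-\delta)(n-m)
\quad\Longrightarrow\quad\Phi(P)\le\frac{\kappa f(P)}{1-\delta}\,.
\end{equation}
This holds because at least one of $|P|\ge m$ and $|V\sm P|\ge n-m$ is true. The premise of
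\eqref{eq:convert} is satisfied whenever $|P\sd S_t|\le\delta m$ for some $t$.

Let $U$ be the Gram matrix of vectors $\{u_i\}_{i\in V}$, and let $\bar u_t$ be their mean over
$S_t$. Define
\begin{align*}
\Var(U)&=\sum_{t}\sum_{i\in S_t}\norm{u_i-\bar u_t}^2
=\sum_{i\in V}\Big(U_{ii}-\frac1m\sum_{j\in S(i)}U_{ij}\Big)\,,\\
z_e(U)&=\max_{i,j\in e}\norm{u_i-u_j}^2\,,\qquad\qquad\cE(U)=\sum_{e\in\cH}z_e(U)\,,\\
c(U)&=\begin{cases}
\sum_{i\in V}\sum_{j\in N(i)}(U_{ii}-U_{ij})&\text{in the edge model,}\\[2pt]
\sum_{i\in V}\max_{j\in N(i)}(U_{ii}-U_{ij})&\text{in the vertex model.}
\end{cases}
\end{align*}
For $U=\one_W\one_W^T$ we have $\cE(U)=f(W)$ and $c(U)=g(W)$.

\subsection{SDPs for a single set}\label{sec:sdp}

For $X\subseteq V$ and $s>0$, let $\cK(X,s)$ be the set of positive semidefinite matrices $U$
indexed by $X$ such that
\[
0\le U_{ij}\le U_{ii}\le1\quad(i,j\in X)\,,\qquad\qquad
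\sum_{j\in X}U_{ij}\le s\,U_{ii}\quad(i\in X)\,.
\]
It contains $\one_W\one_W^T$ for every $W\subseteq X$ with $|W|\le s$. The first program looks for
a part different from those already found.

\begin{SDP}[Locating a part]\label{sdp:locate}
Given sets $A_1,\dots,A_\ell$, minimize $c(U)$ subject to
\[
U\in\cK(V,m)\,,\qquad\tr U\ge m\,,\qquad
\sum_{j\in A_s}U_{ij}\le\frac m4\,U_{ii}\quad(i\in V,\ s\in[\ell])\,.
\]
\end{SDP}

The second program looks for a small set whose addition to $A$ decreases $f$. Let $\cH_{\rm out}$
consist of the hyperedges disjoint from $A$, and $\cH_{\rm cut}$ of the hyperedges cut by $A$.

\begin{SDP}[Growing a set]\label{sdp:grow}
Given $A\subsetneq V$, minimize
\[
\Delta(U)=\sum_{e\in\cH_{\rm out}}z_e(U)-\sum_{e\in\cH_{\rm cut}}\ \min_{i\in e\sm A}U_{ii}
\qquad\text{subject to}\qquad U\in\cK(V\sm A,\,m/4)\,.
\]
\end{SDP}

For $D\subseteq V\sm A$ we have $\Delta(\one_D\one_D^T)=f(A\cup D)-f(A)$.

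Both objectives are convex and piecewise linear. If $m\ge8$, both feasible regions contain a ball
of inverse polynomial radius around the matrix with diagonal entries $3/4$ and off-diagonal
entries $n^{-2}$. The ellipsoid method \cite{GLS88} then finds, in polynomial time, an exactly
feasible matrix whose value is within $1/4$ of the optimum. This is what we mean by
\emph{solving} an SDP. If $m<8$, we use exhaustive search instead.

\section{Bi-criteria Guarantees with Optimal Boundaries}\label{sec:main}

This section proves Theorem~\ref{thm:edge}, Theorem~\ref{thm:vertex} and
Corollary~\ref{cor:partition}. All lemmas and propositions apply to both models.

\subsection{Preliminary Lemmas}

The expansion inside the parts enters the analysis through the following inequalities.

\begin{lemma}\label{lem:poincare}
Let $U$ be a positive semidefinite matrix indexed by $V$. Then $\cE(U)\ge h\Var(U)$. If
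$U_{ij}\le U_{ii}$ for all $i,j$, then also $c(U)\ge h\Var(U)$.
\end{lemma}

\begin{proof}
Let $\deg_0$ denote degrees in $E_0$. By the variational characterization of the spectral gap,
every $x\in\mathbb R^{S_t}$ satisfies
\[
\sum_{\{i,j\}\in E_0,\ i,j\in S_t}(x_i-x_j)^2
\ \ge\ \lambda\min_a\sum_{i\in S_t}\deg_0(i)(x_i-a)^2
\ \ge\ \lambda d\min_a\sum_{i\in S_t}(x_i-a)^2\,.
\]
Summing over $t$ and over the coordinates of the vectors gives
\[
\lambda d\,\Var(U)\ \le\ \sum_{\{i,j\}\in E_0}\norm{u_i-u_j}^2
\ =\ \sum_{i\in V}\ \sum_{j:\{i,j\}\in E_0}(U_{ii}-U_{ij})\,.
\]
In the edge model, the middle expression is at most $\cE(U)$. If all $U_{ii}-U_{ij}$ are
nonnegative, the last expression is at most $c(U)$. In the vertex model the corresponding bounds
are $rd\,\cE(U)$ and $rd\,c(U)$, because $\deg_0(i)\le rd$.
\end{proof}

As a consequence, a set with small boundary is close to a union of planted parts.

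\begin{lemma}\label{lem:rigid}
Let $W\subseteq V$.
\begin{enumerate}
\item[(a)] If $Z$ is a (possibly empty) union of planted parts and $|W\sd Z|\le m/2$, then
$|W\sd Z|\le2f(W)/h$.
\item[(b)] If $m/2\le|W|\le3m/2$ and $g(W)<hm/4$, then $|W\sd S_t|\le2g(W)/h$ for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_t=|W\cap S_t|/m$. Lemma~\ref{lem:poincare}, applied to $\one_W\one_W^T$, gives
\[
g(W)\ \ge\ hm\sum_ta_t(1-a_t)\ \ge\ \frac h2\sum_tm\min\{a_t,1-a_t\}\,.
\]
The last sum is the distance from $W$ to a nearest union of planted parts, so this distance is at
most $2g(W)/h\le2f(W)/h$. Distinct unions are at distance at least $m$ from each other. Hence the
set $Z$ in (a) is a nearest union. In (b), a nearest union is at distance less than $m/2$ from
$W$. Its size is then strictly between $0$ and $2m$, so it is a single part.
\end{proof}

For $F\in\{f,g\}$, a set $Y\subseteq V$ and an integer $\beta\ge0$, let $\Clean_F(Y,\beta)$ be the
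inclusion-minimal minimizer of
\[
\Psi_Y(W)=F(W)+\frac{20\beta+10}{m}\,|W\sd Y|\,.
\]
The function $\Psi_Y$ is submodular, so this set is unique and can be computed in polynomial time
\cite{GLS88}.

\begin{lemma}\label{lem:clean}
\begin{enumerate}
\item[(a)] Suppose that some set $Q$ has $F(Q)\le\beta$ and $|Q\sd Y|\le m/20$. Then
$Z=\Clean_F(Y,\beta)$ satisfies $F(Z)\le2\beta$ and $|Z\sd Y|\le m/10$.
\item[(b)] If $Y$ and $Y'$ are disjoint, then so are $\Clean_f(Y,\beta)$ and $\Clean_f(Y',\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Psi_Y(Z)\le\Psi_Y(Q)\le2\beta+1/2$. Both terms of $\Psi_Y(Z)$ are nonnegative and
$F(Z)$ is an integer, so both bounds follow.

(b) Call the two sets $Z$ and $Z'$. A vertex of $Z\cap Z'$ lies in at most one of $Y$ and $Y'$.
Deleting it from both $Z$ and $Z'$ therefore does not increase $|Z\sd Y|+|Z'\sd Y'|$. Together with
\eqref{eq:posimod}, this gives
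$\Psi_Y(Z\sm Z')+\Psi_{Y'}(Z'\sm Z)\le\Psi_Y(Z)+\Psi_{Y'}(Z')$. So $Z\sm Z'$ also minimizes
$\Psi_Y$, and the minimality of $Z$ gives $Z\sm Z'=Z$.
\end{proof}

\subsection{Locating every planted part}

\begin{proposition}\label{prop:locate}
In polynomial time we can find sets $A_1,\dots,A_k$ such that, after renumbering,
$|A_t\sd S_t|\le4\eta m\le m/50$ for all $t$.
\end{proposition}

\begin{proof}
Each $S_t$ induces a connected graph. If $G$ has $k$ connected components, these are the planted
parts and we return them. Otherwise some edge joins two parts, and \eqref{eq:planted} gives
$\eta hm\ge1$.

Suppose that $0\le\ell<k$ and that we have found $A_1,\dots,A_\ell$ with $|A_s\sd S_s|\le4\eta m$.
Call a set $W$ \emph{admissible} if $m/2\le|W|\le3m/2$ and $|W\cap A_s|\le m/2$ for all $s\le\ell$.
It suffices to find an admissible $W$ with $g(W)\le2\eta hm$. Indeed, Lemma~\ref{lem:rigid}(b) then
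gives $|W\sd S_t|\le4\eta m$ for some $t$. Here $t>\ell$, since otherwise
$|W\cap A_t|\ge(1-8\eta)m>m/2$. So we may take $A_{\ell+1}=W$.

We build a polynomial-size list that contains such a set, and choose its admissible member with
the smallest value of $g$. If $m<8$, the list consists of all sets of size $m$, and it contains
$S_{\ell+1}$. If $m\ge8$, we solve SDP~\ref{sdp:locate} to get a matrix $U$. For each $i$ with
$U_{ii}>0$, put
\[
p_i(j)=U_{ij}/U_{ii}\in[0,1]\,,\qquad p_i(X)=\sum_{j\in X}p_i(j)\,,\qquad
Y_i=\{j:p_i(j)\ge1/2\}\,.
\]
The list consists of the sets $\Clean_g(Y_i,\beta)$ for all such $i$ and all
$\beta\in\{0,\dots,n^2\}$.

The matrix $\one_{S_{\ell+1}}\one_{S_{\ell+1}}^T$ is feasible, so
$c(U)\le\eta hm+\frac14\le\frac54\eta hm$. Rows with $U_{ii}=0$ vanish, and so
Lemma~\ref{lem:poincare} gives
\[
\sum_{i:\,U_{ii}>0}U_{ii}\Big(1-\frac{p_i(S(i))}{m}\Big)=\Var(U)
\le\frac54\eta m\le\frac54\eta\,\tr U\,.
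\]
Hence there are a vertex $i$ and a part $S_t$ with $p_i(S_t)\ge(1-\frac54\eta)m$. If $t\le\ell$,
then $p_i(A_t)\ge(1-\frac54\eta-4\eta)m>m/4$, which violates a constraint. So $t>\ell$. Since
$p_i(V)\le m$,
\[
\frac12|Y_i\sd S_t|\ \le\ \sum_{j\in V}|p_i(j)-\one_{S_t}(j)|\ \le\ 2\big(m-p_i(S_t)\big)
\ \le\ \frac52\eta m\,.
\]
Thus $|Y_i\sd S_t|\le m/40$. By Lemma~\ref{lem:clean}(a) with $Q=S_t$, the set
$W=\Clean_g(Y_i,g(S_t))$ has $g(W)\le2\eta hm$ and $|W\sd S_t|\le m/10+m/40=m/8$. For $s\le\ell$ we
get $|W\cap A_s|\le|W\sm S_t|+|A_s\cap S_t|\le m/8+m/50$. So $W$ is admissible.
\end{proof}

\subsection{Showing that a small level set improves the cut}

We define a procedure $\Grow(A)$. It solves SDP~\ref{sdp:grow} and forms the level sets
\[
D_\theta=\{i\in V\sm A:\ U_{ii}>\theta\}\,,\qquad\theta\in[0,1]\,.
\]
There are at most $n+1$ distinct level sets, and $D_1=\emptyset$. Among the sets $A\cup D_\theta$
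with $|D_\theta|\le m/4$, the procedure returns one that minimizes $f$. If $m<8$ or $A=V$, it instead
tries all $D\subseteq V\sm A$ with $|D|\le m/4$. The next proposition is the core of the paper.

\begin{proposition}\label{prop:grow}
Let $f(A)\le hm/100$. If some $D\subseteq V\sm A$ with $|D|\le m/4$ satisfies $f(A\cup D)<f(A)$,
then $f(\Grow(A))<f(A)$.
\end{proposition}

\begin{proof}
We may assume $m\ge8$. Put $b=f(A)=|\cH_{\rm cut}|$, so $b\ge1$. The matrix $\one_D\one_D^T$ is
feasible and has value at most $-1$. Hence the computed solution has $\Delta(U)<0$. Let $u_i$ be
its vectors, and write $y_i=U_{ii}$, $z_e=z_e(U)$ and $b(\theta)=f(A\cup D_\theta)$. The map
$\theta\mapsto D_\theta$ is a right-continuous step function and $b(1)=b$, so we can define
\[
\theta_0=\min\{\theta\in[0,1]:|D_\theta|\le m/4\}\,,\qquad
\theta_1=\min\{\theta\in[\theta_0,1]:b(\theta)\le2b\}\,.
\]
Suppose, for a contradiction, that
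\begin{equation}\label{eq:nogain}
b(\theta)\ge b\qquad\text{for all }\theta\in[\theta_0,1]\,.
\end{equation}

\smallskip\noindent\textbf{Step 1: comparing the SDP with its level sets.}
For $e\in\cH_{\rm out}\cup\cH_{\rm cut}$, let $y_e^-$ and $y_e^+$ be the minimum and the maximum of
$y_i$ over $i\in e\sm A$. A hyperedge in $\cH_{\rm out}$ is cut by $A\cup D_\theta$ exactly when
$y_e^-\le\theta<y_e^+$. A hyperedge in $\cH_{\rm cut}$ is \emph{not} cut by it exactly when
$\theta<y_e^-$. Hyperedges inside $A$ are never cut. So, for $\sigma\in[0,1]$,
\[
I(\sigma):=\int_\sigma^1\big(b(\theta)-b\big)\,d\theta
=\sum_{e\in\cH_{\rm out}}\big[(y_e^+-\sigma)_+-(y_e^--\sigma)_+\big]
-\sum_{e\in\cH_{\rm cut}}(y_e^--\sigma)_+\,,
\]
where $x_+=\max\{x,0\}$. The constraint $U_{ij}\le U_{jj}$ gives $\norm{u_i-u_j}^2\ge y_i-y_j$.
Each bracket is therefore at most $y_e^+-y_e^-\le z_e$, and it is zero if $y_e^+\le\sigma$. Also
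$y_e^-\le(y_e^--\sigma)_+ +\sigma$. Comparing term by term with $\Delta(U)$, we obtain
\begin{equation}\label{eq:key}
I(\sigma)+\sum_{e\in\cH_{\rm out}:\ y_e^+\le\sigma}z_e\ \le\ \Delta(U)+\sigma b\ <\ \sigma b\,.
\end{equation}

\smallskip\noindent\textbf{Step 2: the two levels are comparable.}
The integrand $b(\theta)-b$ exceeds $b$ on $[\theta_0,\theta_1)$, and by \eqref{eq:nogain} it is
nonnegative on $[\theta_1,1]$. Thus $I(\theta_0)\ge(\theta_1-\theta_0)b$ and $I(\theta_1)\ge0$.
Applying \eqref{eq:key} with $\sigma=\theta_0$ and with $\sigma=\theta_1$ gives
\begin{equation}\label{eq:levels}
\theta_1<2\theta_0\qquad\text{and}\qquad
\sum_{e\in\cH_{\rm out}:\ y_e^+\le\theta_1}z_e<\theta_1b\,.
\end{equation}
Since $\theta_0\le\theta_1$, the first inequality also shows that $\theta_0>0$.

\smallskip\noindent\textbf{Step 3: many vertices lie between the levels.}
By \eqref{eq:posimod}, $f(D_{\theta_1})\le f(A\cup D_{\theta_1})+f(A)\le3b$. As
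$|D_{\theta_1}|\le m/4$, Lemma~\ref{lem:rigid}(a) with $Z=\emptyset$ gives
$|D_{\theta_1}|\le6b/h\le0.06\,m$. On the other hand, $|D_\theta|>m/4$ for all
$\theta\in[0,\theta_0)$, so more than $m/4$ vertices have $y_i\ge\theta_0$. Therefore the set
$L=V\sm(A\cup D_{\theta_1})$ contains at least $0.19\,m$ vertices with $y_i\ge\theta_0$.

\smallskip\noindent\textbf{Step 4: truncation.}
Let $u_i'=u_i$ for $i\in L$ and $u_i'=0$ for $i\in V\sm L$. Let $U'$ be the Gram matrix of these
vectors. The entries of $U$ are nonnegative, and its $i$th row sums to at most $my_i/4$. Hence
\[
\Var(U')\ \ge\ \frac34\sum_{i\in L}y_i\ \ge\ 0.14\,\theta_0m\,.
\]
Next we bound $\cE(U')$. Hyperedges disjoint from $L$ contribute nothing. The hyperedges contained in
$L$ are those $e\in\cH_{\rm out}$ with $y_e^+\le\theta_1$, and by \eqref{eq:levels} they contribute
less than $\theta_1b$ in total. There are $b(\theta_1)\le2b$ hyperedges cut by $L$. Each of these
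contributes at most $2\theta_1$, since $\norm{u_i'}^2\le\theta_1$ for all $i$ and all inner
products are nonnegative. Altogether,
\[
\cE(U')\ <\ 5\theta_1b\ <\ 10\,\theta_0b\ \le\ 0.1\,\theta_0hm\ <\ h\Var(U')\,.
\]
This contradicts Lemma~\ref{lem:poincare}. So \eqref{eq:nogain} fails, which means that some level
set of size at most $m/4$ decreases $f$.
\end{proof}

Algorithm~\ref{alg:main} combines the two propositions, and we now use it to prove the theorems.

\begin{algorithm}[ht]
\caption{Finding $k$ disjoint sets in a \kparte\ or \kpartv\ instance}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $A_1,\dots,A_k$ by Proposition~\ref{prop:locate}.
\State Find disjoint sets $Y_t\subseteq A_t$ with $|A_t\sm Y_t|\le m/50$ for all $t$.
\State Find the least integer $\beta\ge0$ for which all the sets $Z_t=\Clean_f(Y_t,\beta)$ satisfy
$f(Z_t)\le2\beta$ and $|Z_t\sd Y_t|\le m/10$. Set $W_t\gets Z_t$.
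\State For each $t$: while $\Grow(W_t)$ or $V\sm\Grow(V\sm W_t)$ has a smaller value of $f$ than
$W_t$, replace $W_t$ by that set.
\State For each pair $s<t$ in turn: $W_t\gets W_t\sm W_s$.
\State If $f(W_t)\le f(Z_t)$ and $|W_t\sd Y_t|\le m/10$ for all $t$, return $W_1,\dots,W_k$.
Otherwise return $Z_1,\dots,Z_k$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:edge} and Theorem~\ref{thm:vertex}]
Line 2 is a bipartite matching problem with demands. It is feasible because the sets
$A_t\cap S_t$ solve it, and any solution has $|Y_t\sd S_t|\le m/25$. Define
\[
\beta^*=\max_{t\in[k]}\ \min\{f(Q):|Q\sd S_t|\le m/100\}\,.
\]
A set within $m/100$ of $S_t$ is within $m/20$ of $Y_t$. By Lemma~\ref{lem:clean}, line 3 stops
with $\beta\le\beta^*\le n^2$, and the sets $Z_t$ are disjoint. Each replacement in line 4
decreases a nonnegative integer that is at most $n^2$. Hence the algorithm runs in polynomial
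time. Whichever family it returns, the sets are disjoint, and the $t$th returned set $W$ satisfies
\begin{equation}\label{eq:coarse}
f(W)\le2\beta^*\qquad\text{and}\qquad|W\sd S_t|\le m/10+m/25\le m/7\,.
\end{equation}

Put $\delta^*=2B/(hm)$. In the edge model, $B\le\eta hm$ by \eqref{eq:planted}, so
$\delta^*\le\delta\le1/100$. In the vertex model, $B=(1-1/k)m\,\opt$, so $\delta^*=\delta$. In that
model the vertex boundary of every $S_t$ lies in $\bigcup_sT_s$. Thus $f(S_t)\le\eps km$, which
proves the bound $\delta\le2\eps kr/\lambda$.

\medskip\noindent\textbf{Case 1: $\delta^*\le1/100$.}
This case covers Theorem~\ref{thm:edge} and Theorem~\ref{thm:vertex}(a). Let
\[
b_t=\min\{f(W):|W\sd S_t|\le m/2\}\,,
\]
and call a set that attains this minimum \emph{$t$-optimal}. Let $P_1^*,\dots,P_k^*$ be an optimal
balanced partition. By Lemma~\ref{lem:rigid}(b), each of its parts is within $\delta^*m$ of a
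planted part. Two disjoint sets cannot both be this close to the same planted part, so after
renumbering $|P_t^*\sd S_t|\le\delta^*m$ for all $t$. It follows that $b_t\le B$ and $\beta^*\le B$.
By Lemma~\ref{lem:rigid}(a),
\begin{equation}\label{eq:optclose}
\text{every $t$-optimal set $W$ has }\ f(W)\le B\ \text{ and }\ |W\sd S_t|\le\delta^*m\le m/100\,.
\end{equation}

\emph{Line 4 produces $t$-optimal sets.} We claim that $f(W_t)\le hm/100$ and
$|W_t\sd S_t|\le m/2$ throughout the loop. Initially $f(Z_t)\le2B\le hm/100$ and
$|Z_t\sd S_t|\le m/7$. Whenever the claim holds, Lemma~\ref{lem:rigid}(a) improves the second
bound to $m/50$. A replacement decreases $f$ and moves at most $m/4$ vertices, so it preserves
the claim.

Now suppose that $f(W_t)>b_t$, and let $W^*$ be $t$-optimal. Then $|W_t\sd W^*|\le3m/100$, and
\eqref{eq:submod} gives
\[
f(W_t\cup W^*)+f(W_t\cap W^*)\le f(W_t)+b_t<2f(W_t)\,.
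\]
If $f(W_t\cup W^*)<f(W_t)$, apply Proposition~\ref{prop:grow} with $A=W_t$ and $D=W^*\sm W_t$.
Otherwise $f(W_t\cap W^*)<f(W_t)$, and we apply it with $A=V\sm W_t$ and $D=W_t\sm W^*$. In either
case the loop makes another replacement. So it ends with $f(W_t)=b_t$.

\emph{Line 5 preserves optimality.} Let $W_s$ be $s$-optimal and $W_t$ be $t$-optimal, with
$s\ne t$. By \eqref{eq:optclose}, $|W_s\cap W_t|\le m/50$. So $W_t\sm W_s$ and $W_s\sm W_t$ are within
$m/2$ of $S_t$ and $S_s$ respectively, and their values of $f$ are at least $b_t$ and $b_s$. By
\eqref{eq:posimod}, these values sum to at most $b_t+b_s$. Hence $W_t\sm W_s$ is again $t$-optimal.
In particular \eqref{eq:optclose} applies to it, so errors do not accumulate over the pairs.

After line 5 we thus have $f(W_t)=b_t\le f(Z_t)$ and $|W_t\sd Y_t|\le m/20$, so line 6 returns
$W_1,\dots,W_k$. Conclusion 2 is the $t$-optimality of $W_t$, and conclusion 1 follows from
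\eqref{eq:optclose}. Finally, \eqref{eq:convert} gives
$\Phi(W_t)\le\kappa B/(1-\delta)=\opt/(1-\delta)$.

\medskip\noindent\textbf{Case 2: $\delta^*>1/100$.}
We are in the vertex model, and $m<200B/h$. Every spectral gap is at most $2$, so
$\eps\le1/100$. Both $S_t$ and $S_t\sm T_t$ are therefore allowed in the definition of $\beta^*$.
We have seen that $f(S_t)\le\eps km$. All neighbors of $S_t\sm T_t$ lie in $S_t$, so
$f(S_t\sm T_t)\le m$. Hence
\[
\beta^*\le\min\{\eps k,1\}\,m\le\frac{200\,r}{\lambda}\min\{\eps k,1\}\,B\,.
\]
By \eqref{eq:coarse} and \eqref{eq:convert}, each returned set has vertex expansion at most
$\frac76\cdot2\kappa\beta^*\le500\frac r\lambda\min\{\eps k,1\}\,\opt$. The last inequality in
Theorem~\ref{thm:vertex}(b) follows from $\eps r/\lambda\le1/200$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partition}]
We use the sets $W_t$ and $P_t^*$ of Case 1. In any $k$-partition with $P_t\supseteq W_t$ for all
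$t$, every part satisfies the premise of \eqref{eq:convert}. For the first two items it therefore
suffices to bound $f$ on such a partition.

\smallskip\noindent\textbf{Item 1:}
Take $P_t=W_t$ for $t<k$, and let $P_k$ contain all other vertices. A hyperedge cut by $P_k$ is
cut by some $W_t$ with $t<k$, so $f(P_k)\le(k-1)B$.

\smallskip\noindent\textbf{Item 2:}
We first show that some partition with $P_t\supseteq W_t$ has $\max_tf(P_t)\le B$. Start from
$P_t=P_t^*$. For $t=1,\dots,k$ in turn, move all vertices of $W_t$ into $P_t$. The sets $W_t$ are
disjoint, so $P_t$ always contains $W_t\cap P_t^*$. Just before move $t$, the sets $W_t\cap P_t$ and
$W_t\sm P_s$ (for $s\ne t$) thus lie between $W_t\cap P_t^*$ and $W_t$. They are within $m/2$ of
$S_t$, so their values of $f$ are at least $f(W_t)$. Now \eqref{eq:submod} and \eqref{eq:posimod}
give $f(P_t\cup W_t)\le f(P_t)$ and $f(P_s\sm W_t)\le f(P_s)$, so no move increases a boundary.

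Contract each $W_t$ to a terminal. Min-max multiway cut asks for a partition of a weighted graph,
with one terminal in each part, that minimizes the largest edge boundary. By the above, its optimum
here is at most $B$. It has an $O(\sqrt{\log n\log k})$-approximation algorithm
\cite[Theorem 1.4]{BFK14}, which gives the required partition.

\smallskip\noindent\textbf{Item 3:}
For $k=2$, taking complements shows that $b_1=b_2$. Let $W$ minimize $f$ subject to
$m/2\le|W|\le3m/2$. Then $g(W)\le f(W)\le B$, so by Lemma~\ref{lem:rigid}(b) the set $W$ is within
$m/100$ of $S_1$ or $S_2$. Hence $f(W)\ge b_1=f(W_1)$, and $W_1$ is a minimizer too.
\end{proof}

\section{Hardness of Finding a Partition}\label{sec:hard}

We reduce from the following unweighted form of a gap problem of \cite{RST12}. The removal of the
weights is routine, and appears in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
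Assume the Small-Set Expansion Hypothesis, and fix $k\ge2$, $\gamma\in(0,1/2)$ and $C>0$. Given a
simple graph $\Gamma$ on $N$ vertices, with $k\mid N$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] $\Gamma$ has a balanced $k$-partition $X_1,\dots,X_k$ with at most $\gamma N$ edges
leaving each part.
\item[No:] At least $CN$ edges leave every set $X$ with $\gamma N\le|X|\le(1-\gamma)N$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $C=\max\{k,4\rho\}$ and $\gamma<1/k$. For task (a), use $\rho<k/2$ to choose $\gamma$ so small that
\begin{equation}\label{eq:gamma}
\rho\Big(\frac{2(k-1)}k+\gamma\Big)<(k-1)(1-\gamma)\,.
\end{equation}
Let $\Gamma$ be an instance from Lemma~\ref{lem:gap}. We may assume that $N$ is large. Form $G$ by
adding to $\Gamma$ disjoint cliques $Q_1,\dots,Q_k$ of size $M=2N^2$ and, for each $t$, a matching of
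all of $V(\Gamma)$ into $Q_t$. Then $m=M+N/k$. Put $B_0=(2(k-1)/k+\gamma)N\le3N$.

\smallskip\noindent\textbf{Yes case.}
Let $S_t=Q_t\cup X_t$. There are $(k-1)N/k$ edges from $Q_t$ to $V(\Gamma)\sm X_t$, and equally many
from $X_t$ to the other cliques. So $f(S_t)\le B_0$ and $\opt\le\kappa B_0$. Also
$\phi(S_t)\le6N/m\le4\eps$ for large $N$.

It remains to find an expander spanning $S_t$. For an absolute constant $\lambda_1\in(0,1]$ and
every large even $M$, there is a $3$-regular graph on $M$ vertices with spectral gap at least
$\lambda_1$ (by \cite{Bol88} and Cheeger's inequality). Take such a graph on $Q_t$, together with
the matching edge $\{p,p'\}$ from each $p\in X_t$ to $Q_t$. This subgraph spans $S_t$ and has
degrees in $[1,4]$. Let $x\in\mathbb R^{S_t}$ have mean $a$ on $Q_t$. Since
$(x_p-a)^2\le2(x_p-x_{p'})^2+2(x_{p'}-a)^2$, in this subgraph we have
\[
\sum_{i\in S_t}\deg(i)(x_i-a)^2\le6\sum_{i\in Q_t}(x_i-a)^2+2\sum_{p\in X_t}(x_p-x_{p'})^2
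\le\frac2{\lambda_1}\sum_{\text{edges }\{i,j\}}(x_i-x_j)^2\,.
\]
Its spectral gap is thus at least $\lambda_0=\lambda_1/2$. The monotone adversary supplies the
other edges inside $S_t$. So $G$ is in \kparte$(n,k,\eps,\lambda_0,1,4)$.

\smallskip\noindent\textbf{No case.}
Suppose that a $k$-partition meets the size requirement of the task and has
$\phi(P_t)\le\rho\kappa B_0$ for all $t$. Then $f(P_t)\le\rho\kappa B_0n/4=O(N)$, which is less than
$M-1$. So no clique $Q_s$ is split. Every part has more than $N$ vertices and hence contains one of
these cliques, so it contains exactly one. Therefore $|P_t|=(1+o(1))m$, and
\begin{equation}\label{eq:nobound}
f(P_t)\le(1+o(1))\,\rho B_0\qquad\text{for all }t\,.
\end{equation}
Let $X=P_t\cap V(\Gamma)$, with $t$ chosen so that $|X|\ge N/k$. If $|X|\le(1-\gamma)N$, then
$f(P_t)\ge CN\ge4\rho N$, contrary to \eqref{eq:nobound}. This settles task (b), where $|X|=N/k$.
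In task (a) we may also have $|X|>(1-\gamma)N$. Then the edges from $X$ to the other $k-1$ cliques
give $f(P_t)>(k-1)(1-\gamma)N$, contrary to \eqref{eq:gamma} and \eqref{eq:nobound}.

\smallskip
Given an algorithm for either task, we can run it on $G$ for its allotted time, and check
whether the output meets the size requirement and has $\max_t\phi(P_t)\le\rho\kappa B_0$. This
distinguishes the two cases.
\end{proof}

{\small
\begin{thebibliography}{AKKSTV08}

\bibitem[AKKSTV08]{AKKSTV08}
S.~Arora, S.~Khot, A.~Kolla, D.~Steurer, M.~Tulsiani, and N.~Vishnoi.
Unique games on expanding constraint graphs are easy. In \emph{STOC}, 2008.

\bibitem[AL08]{AL08}
R.~Andersen and K.~Lang. An algorithm for improving graph partitions. In \emph{SODA}, 2008.

\bibitem[BFK+14]{BFK14}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and R.~Schwartz.
Min-max graph partitioning and small set expansion. \emph{SIAM J. Comput.}, 43(2):872--904, 2014.
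Numbering as in arXiv:1110.4319.

\bibitem[Bol88]{Bol88}
B.~Bollob\'as. The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9(3):241--244, 1988.

\bibitem[CW21]{CW21}
K.~Chandrasekaran and W.~Wang. $\ell_p$-norm multiway cut. arXiv:2106.14840, 2021.

\bibitem[DJPSY94]{DJPSY94}
E.~Dahlhaus, D.~Johnson, C.~Papadimitriou, P.~Seymour, and M.~Yannakakis.
The complexity of multiterminal cuts. \emph{SIAM J. Comput.}, 23(4):864--894, 1994.

\bibitem[FK01]{FK01}
U.~Feige and J.~Kilian. Heuristics for semirandom graph problems.
\emph{J. Comput. Syst. Sci.}, 63(4):639--671, 2001.

\bibitem[GKLMS21]{GKLMS21}
G.~Gluch, M.~Kapralov, S.~Lattanzi, A.~Mousavifar, and C.~Sohler.
Spectral clustering oracles in sublinear time. In \emph{SODA}, 2021.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

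\bibitem[LM14]{LM14}
A.~Louis and K.~Makarychev. Approximation algorithm for sparsest $k$-partitioning.
In \emph{SODA}, 2014.

\bibitem[LNNT16]{LNNT16}
K.~G. Larsen, J.~Nelson, H.~L. Nguyen, and M.~Thorup.
Heavy hitters via cluster-preserving clustering. In \emph{FOCS}, 2016.

\bibitem[LV18]{LV18}
A.~Louis and R.~Venkat. Semi-random graphs with planted sparse vertex cuts: Algorithms for exact
and approximate recovery. In \emph{ICALP}, 2018. arXiv:1805.09747.

\bibitem[LV19]{LV19}
A.~Louis and R.~Venkat. Planted models for $k$-way edge and vertex expansion.
arXiv:1910.08889, 2019.

\bibitem[MMV12]{MMV12}
K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan.
Approximation algorithms for semi-random partitioning problems. In \emph{STOC}, 2012.

\bibitem[MMV14]{MMV14}
K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan.
Bilu--Linial stable instances of max cut and minimum multiway cut. In \emph{SODA}, 2014.

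\bibitem[OZ14]{OZ14}
L.~Orecchia and Z.~A. Zhu. Flow-based algorithms for local graph clustering.
In \emph{SODA}, 2014.

\bibitem[PSZ17]{PSZ17}
R.~Peng, H.~Sun, and L.~Zanetti. Partitioning well-clustered graphs: Spectral clustering works!
\emph{SIAM J. Comput.}, 46(2):710--743, 2017.

\bibitem[RS10]{RS10}
P.~Raghavendra and D.~Steurer. Graph expansion and the unique games conjecture.
In \emph{STOC}, 2010.

\bibitem[RST12]{RST12}
P.~Raghavendra, D.~Steurer, and M.~Tulsiani. Reductions between expansion problems.
In \emph{CCC}, 2012. Numbering as in arXiv:1011.2586.

\bibitem[Sin16]{Sin16}
A.~K. Sinop. How to round subspaces: A new spectral clustering algorithm.
In \emph{SODA}, 2016. arXiv:1503.00827.

\bibitem[ST04]{ST04}
Z.~Svitkina and \'E.~Tardos. Min-max multiway cut. In \emph{APPROX-RANDOM}, 2004.

\end{thebibliography}
}

\appendix

\section{Missing Proof from Section~\ref{sec:hard}}\label{app:gap}

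A weighted graph on $[q]$ is given by symmetric weights $w(u,v)\ge0$ with $\sum_{u,v}w(u,v)=1$. Put
$\mu(u)=\sum_vw(u,v)$. For $J\subseteq[q]$, put $\mu(J)=\sum_{u\in J}\mu(u)$ and
$w(\partial J)=\sum_{u\in J,\,v\notin J}w(u,v)$. The Small-Set Expansion Hypothesis asserts that for
every $\xi>0$ there is $\nu>0$ for which it is NP-hard to tell whether the minimum of
$w(\partial J)/\mu(J)$ over sets with $\mu(J)=\nu$ is at most $\xi$ or at least $1-\xi$. We use it
only through the following theorem.

\begin{fact}[{\cite[Theorem 3.5]{RST12}}]\label{fact:rst}
Assume the Small-Set Expansion Hypothesis. For all $k\in\mathbb N$ and $\alpha,\zeta>0$, it is
NP-hard to distinguish the following cases for a weighted graph.
\begin{description}
\item[Yes:] There are disjoint sets $J_1,\dots,J_k$ with $\mu(J_t)=1/k$ and
$w(\partial J_t)\le(\alpha+o(\alpha))/k$.
\item[No:] Every set $J$ with $0<\mu(J)\le1/2$ has $w(\partial J)\ge\Pr[x\ge\tau,\ y<\tau]-\zeta$.
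Here $x,y$ are standard Gaussians with correlation $1-\alpha/2$, and $\tau\ge0$ is defined by
$\Pr[x\ge\tau]=\mu(J)$.
\end{description}
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For $\alpha\le1$, write $y=(1-\alpha/2)x+sx'$, where $x'$ is an independent standard Gaussian and
$s\ge\sqrt{\alpha/2}$. If $\tau\le x\le\tau+\sqrt\alpha$ and $x'<-2$, then $y<\tau$. When
$\gamma/2\le\mu(J)\le1/2$, this event has probability at least $2c_\gamma\sqrt\alpha$, for some
$c_\gamma>0$ that depends only on $\gamma$. Take $\zeta=c_\gamma\sqrt\alpha$. Passing to complements
where necessary, in the No case we get
\[
w(\partial J)\ge c_\gamma\sqrt\alpha\qquad\text{whenever }\ \gamma/2\le\mu(J)\le1-\gamma/2\,.
\]
Put $R=\gamma/\alpha$. Fix $\alpha$ so small that $Rc_\gamma\sqrt\alpha\ge2C$, and that
$w(\partial J_t)\le\alpha$ in the Yes case. Delete the vertices of measure zero, so that in the Yes
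case the $J_t$ partition $[q]$. We may assume that $q$ is large, and in particular that $q^2\ge R$.
Asymptotic notation below refers to $q\to\infty$.

Let $N'=kq^4$ and $N=N'+kq^3$. Replace each $u\in[q]$ by a clique $K_u$ of size
$n_u=\lfloor\mu(u)N'\rfloor+q^2\ge\mu(u)N'$. Add isolated vertices, at most $kq^3$ of them, to bring
the total to $N$. For each pair $u\ne v$, place $\lfloor RN'w(u,v)\rfloor$ edges between $K_u$ and
$K_v$, with the degrees on each side differing by at most one. This is possible because
$RN'w(u,v)\le Rn_u\le n_un_v$. Call the resulting graph $\Gamma$. A vertex of $K_u$ has at most
$\sum_v(RN'w(u,v)/n_u+1)\le R+q$ neighbors outside $K_u$.

In the Yes case, the set $\bigcup_{u\in J_t}K_u$ has at most $N'/k+q^3=N/k$ vertices, and at most
$RN'\alpha\le\gamma N$ edges leave it. Distributing the isolated vertices makes these sets a
balanced partition.

In the No case, suppose that fewer than $CN$ edges leave a set $X$ with
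$\gamma N\le|X|\le(1-\gamma)N$. Let $a_u=\min\{|K_u\cap X|,|K_u\sm X|\}$. At least $a_uq^2/2$ edges
of $K_u$ are cut, so $\sum_ua_u\le2CN/q^2$. Let $J$ consist of those $u$ for which $X$ contains more
than half of $K_u$, and let $X'=\bigcup_{u\in J}K_u$. The number of edges leaving $X'$ is at most
$CN+(R+q)\sum_ua_u=(C+o(1))N$. On the other hand, $|X'|=|X|+o(N)$ and $|X'|=\mu(J)N+o(N)$, so
$\gamma/2\le\mu(J)\le1-\gamma/2$. Hence at least $RN'w(\partial J)-q^2\ge(2C-o(1))N$ edges leave
$X'$, a contradiction.
\end{proof}

\end{document}
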